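\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\begin{document}
\title{Bisections and rational points on properly elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider genus-one fibrations over the projective line that have a bisection but need not have a section. If such a surface has holomorphic Euler characteristic $\chi\ge1$ and $r$ double fibers, we show that it contains non-torsion bisections of every geometric genus $g\ge\max(1,\chi+r-2)$. It follows that rational points are potentially dense whenever $\chi+r\le3$. This proves Campana's conjecture, with no genericity assumption, for two classes of simply connected surfaces of Kodaira dimension one. For larger invariants we obtain potential density on symmetric powers. Finally, we give an explicit example over $\mathbb{Q}$ with a double fiber.
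\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal{Z}$ be a smooth projective surface defined over a number field $k$. Rational points on $\mathcal{Z}$ are called {\it potentially dense} if $\mathcal{Z}(k')$ is Zariski dense for some finite extension $k'$ of $k$. Campana \cite{Cam} conjectured that this happens exactly when $\mathcal{Z}$ is {\it special}. For a relatively minimal genus-one fibration $\pi\colon\mathcal{Z}\to\mathbb{P}^1$, being special is a condition on the multiple fibers alone. It fails if there are five or more double fibers, and Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSS} showed how such fibers obstruct density. It holds if there are at most two multiple fibers.
\par Bogomolov and Tschinkel proved potential density for Enriques surfaces \cite{BT1} and for elliptic K3 surfaces \cite{BT2}; see also \cite{HaT}. Their method is to find a multisection of genus at most one on which the Jacobian fibration acquires a section of infinite order. A {\it properly elliptic} surface, i.e., one of Kodaira dimension one, has far fewer such curves. For instance, Ulmer \cite{Ulm} proved that on a very general Jacobian elliptic surface over $\mathbb{P}^1$ with $p_g\ge2$ the zero section is the only rational multisection.
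\par In this article we assume that $\pi$ {\it has a bisection}, by which we mean that over $\bar k$ there is a divisor of degree two on the fibers. All multiple fibers are then double. We denote their number by $r$, we set $\chi=\chi(\mathcal{O}_{\mathcal{Z}})$, and we assume $\chi\ge1$. The canonical class is numerically equivalent to $\chi-2+r/2$ times a fiber. Our main result is that rational points are potentially dense on the symmetric power $\operatorname{Sym}^m\mathcal{Z}$ as soon as
\begin{equation}\label{bound}
 m\ \ge\ \max\,(1,\ \chi+r-2).
\end{equation}
The value $m=1$ is allowed for two classes of properly elliptic surfaces, both simply connected. The first has $(\chi,r)=(2,1)$: these surfaces have $p_g=1$, one double fiber, and a K3 surface as their Jacobian. The second has $(\chi,r)=(3,0)$, hence $p_g=2$. Campana's conjecture therefore holds for {\it every} surface with a bisection in these two classes. We do not prove it for $\chi+r\ge4$, nor for fibrations without a bisection, such as the simply connected Dolgachev surfaces.
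\par The proof uses the quadratic twists of $\mathcal{Z}$ that are ramified at all double fibers and at further, movable, fibers. These twists have no multiple fibers, and we move the branch points until a cohomology class of fiber degree one becomes algebraic. The density argument is that of M.~Green \cite[\S5]{CHM}, \cite[\S5.3.4]{Voi}. Oguiso \cite{Ogu} used density of Noether--Lefschetz loci to produce jumps of Mordell--Weil ranks on K3 surfaces, and Benoist \cite{Ben} applied Green's argument to double covers in order to split Brauer classes. Our contribution is to verify its infinitesimal hypothesis for the twists of an arbitrary $\mathcal{Z}$.
\par Section 2 collects elementary facts about quartic curves and their twists. In Section 3 we study the periods of the twisted surfaces and construct the bisections. The consequences for rational points are drawn in Section 4, and Section 5 contains examples.

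\section{Quartic curves and quadratic twists}
Let $K$ be a field of characteristic zero. A genus-one curve over $K$ with a divisor of degree two has an affine model
\begin{equation}\label{quartic}
 \mathcal{C}:\quad y^2=q(x),
\end{equation}
where $q\in K[x]$ is separable of degree four. We denote its Jacobian by $\mathcal{E}$ and the involution $(x,y)\mapsto(x,-y)$ by $\imath$. We will use the map of degree four
\[
 \kappa\colon\mathcal{C}\to\mathcal{E},\qquad P\mapsto[P-\imath P].
\]
For a non-square $d\in K$, the curve $\mathcal{C}_d\colon y^2=d\,q(x)$ has the quadratic twist $\mathcal{E}_d$ as its Jacobian. Let $\sigma$ be the non-trivial automorphism of $L=K(\sqrt d)$ over $K$. Dividing $y$ by $\sqrt d$ gives the identifications
\[
 \mathcal{C}_d(K)=\{P\in\mathcal{C}(L):\sigma P=\imath P\},\qquad
 \mathcal{E}_d(K)=\{R\in\mathcal{E}(L):\sigma R=-R\}.
\]
In particular, $\kappa$ maps $\mathcal{C}_d(K)$ to $\mathcal{E}_d(K)$. We call $d$ {\it admissible} if there is a point $P\in\mathcal{C}_d(K)$ for which $\kappa(P)$ has infinite order. Such a point satisfies $\sigma P\ne P$, so its field of definition is $L$. Admissibility can be tested as follows:
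\begin{lemma}\label{lem:adm}
If $\mathcal{C}_d(K)$ is not empty and $\mathcal{E}_d(K)$ contains a point of infinite order, then $d$ is admissible.
\end{lemma}
\begin{proof}
The involution $\imath$ acts on $\mathcal{E}$ as $-1$, so $\kappa(P+R)=\kappa(P)+2R$. If $R$ has infinite order, then so does $\kappa(P)$ or $\kappa(P+R)$.
\end{proof}

\section{Application to genus-one fibrations}
In this section $\pi\colon\mathcal{Z}\to\mathbb{P}^1$ is a relatively minimal complex projective genus-one fibration with a bisection, with $\chi\ge1$, and with $r$ double fibers. Its generic fiber is a curve $\mathcal{C}$ as in Equation~(\ref{quartic}) over $K=\mathbb{C}(t)$. We choose $t$ so that the fiber over infinity is smooth, and we denote the base points of the double fibers by $a_1,\dots,a_r$. For standard facts about elliptic surfaces we refer to \cite[Ch.~V]{BHPV} and \cite{Mir}.

\subsection{The twisted surfaces}
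Fix an integer $g\ge\max(1,\chi+r-2)$ and set
\begin{equation}\label{count}
 \nu=2g+2-r,\qquad p=\chi+g,\qquad\text{so that}\quad\nu\ge p\ge2.
\end{equation}
Let $B_0\subset\mathbb{A}^\nu$ be the set of tuples $b=(b_1,\dots,b_\nu)$ of distinct points over which $\pi$ is smooth. For $b\in B_0$ we put
\[
 d_b(t)=\prod_{i=1}^r(t-a_i)\prod_{j=1}^\nu(t-b_j).
\]
The curve $T_b\colon w^2=d_b(t)$ has genus $g$. We denote by $\mathcal{Z}_b\to\mathbb{P}^1$ the relatively minimal model of $y^2=d_b\,q(x)$, and by $F$ the class of a fiber.
\par Let $Y^2=X^3+A(t)X+B(t)$ be a minimal Weierstrass equation for $\mathcal{E}$ over $\mathbb{C}[t]$. The differential $dX/Y$ corresponds to a differential $u(t)\,dx/y$ on $\mathcal{C}$, with $u\in K^*$. For a polynomial $h$ we define the rational two-form
\[
 \omega_h=h(t)\,u(t)\,dt\wedge\frac{dx}{y}
\]
on $\mathcal{Z}_b$, and we write $\omega$ for the form with $h=1$. The twisted surfaces have the following properties:
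\begin{lemma}\label{lem:twist}
Let $b\in B_0$.
\begin{enumerate}
\item $\mathcal{Z}_b$ has no multiple fibers, and $\chi(\mathcal{O}_{\mathcal{Z}_b})=p+1$.
\item The holomorphic two-forms on $\mathcal{Z}_b$ are the $\omega_h$ with $\deg h<p$.
\item The torsion subgroup of $\mathcal{E}_{d_b}(K)$ is killed by two.
\item There is a class $e\in H^2(\mathcal{Z}_b,\mathbb{Z})$ with $e\cdot F=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Kodaira's classification, a multiple fiber can only occur where the Jacobian has a fiber of type $I_n$ with $n\ge0$. Hence $\mathcal{E}$ has type $I_n$ at every root of $d_b$, and $\mathcal{E}_{d_b}$ has type $I_n^*$ there. The corresponding fibers of $\mathcal{Z}_b$ are therefore not multiple. Near every other point of $\mathbb{P}^1$, including infinity, $\mathcal{Z}_b$ and $\mathcal{Z}$ are analytically isomorphic over the base. Each of the $2g+2$ roots raises the Euler number by six, so the holomorphic Euler characteristic increases by $g+1$.
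\par (2) By (1), $\mathcal{Z}_b$ is isomorphic to its Jacobian fibration locally over the base. The equation $Y^2=X^3+d_b^2AX+d_b^3B$ is minimal over $\mathbb{C}[t]$, because $\mathcal{E}$ is semistable at the roots of $d_b$.The canonical bundle formula then gives the forms $\omega_h$ with $\deg h\le\chi(\mathcal{O}_{\mathcal{Z}_b})-2$.
\par (3) Torsion sections inject into the smooth locus of the $I_0^*$ fiber over $b_1$, which is the group $\mathbb{C}\times(\mathbb{Z}/2\mathbb{Z})^2$.
\par (4) By Poincar\'e duality it suffices to show that $F$ is primitive modulo torsion. Suppose that $F\equiv nM$ with $n\ge1$. Then $M$ is algebraic with $M^2=M\cdot K_{\mathcal{Z}_b}=0$, so $M$ or $K_{\mathcal{Z}_b}-M$ is effective by Riemann--Roch. An effective divisor that is numerically proportional to $F$ is a sum of fibers, since no fiber is multiple. As $K_{\mathcal{Z}_b}$ is an integral multiple of $F$, so is $M$, and $n=1$.
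\end{proof}

\subsection{The variation of periods}
Spreading out the minimal model over the generic point of $B_0$, we obtain a dense Zariski open set $B_1\subset B_0$ over which the $\mathcal{Z}_b$ form a smooth projective family. We denote by $H$ a relatively ample class and by $V\subset H^2(\mathcal{Z}_b,\mathbb{C})$ the span of all fiber components. After shrinking $B_1$, the spaces $V$ form a local system. Let $\nabla_j$ be the Gauss--Manin derivative with respect to $b_j$. The forms $\omega_h$ are orthogonal to $V$ and to $H$ for every $b$, and hence so are their derivatives. These derivatives are determined by those of $\omega$:
\begin{lemma}\label{lem:derivative}
Let $\deg h<p$. At a point $b\in B_1$, write $h(t)=h(b_j)+(t-b_j)f(t)$. Then, at this point,
\begin{equation}\label{derivative}
 \nabla_j\,\omega_h=h(b_j)\,\nabla_j\,\omega+\tfrac12\,\omega_f .
\end{equation}
\end{lemma}
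\begin{proof}
Remove from $\mathbb{P}^1$ small discs around infinity, the roots of $d_b$, the base points of the singular fibers, and the points at which the model (\ref{quartic}) degenerates. Let $W$ be the part of $\mathcal{Z}_b$ over what remains. For $b'$ close to $b$, the function $d_{b'}/d_b$ is close to one there and has a holomorphic square root. Multiplying $y$ by this root embeds $W$ into $\mathcal{Z}_{b'}$. Under these embeddings $\omega_h$ depends on the parameters only through the factor $d_{b'}^{-1/2}$. Thus, the restriction of $\nabla_j\omega_h$ to $W$ is the class of the form
\[
 \frac{\omega_h}{2(t-b_j)}=h(b_j)\,\frac{\omega}{2(t-b_j)}+\frac12\,\omega_f .
\]
The difference $\xi$ of the two sides of Equation~(\ref{derivative}) therefore vanishes in $H^2(W,\mathbb{C})$. The space $W$ is a deformation retract of the complement of finitely many fibers, so $\xi\in V$. Since $\xi$ is also orthogonal to $V$, Zariski's lemma gives $\xi\in\mathbb{C}F$. Finally, $\xi\cdot H=0$ forces $\xi=0$.
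\end{proof}
By Griffiths transversality, $\nabla_j\omega$ has no component of type $(0,2)$. We denote its component of type $(1,1)$ by $\eta_j$. The next statement requires no assumption on the $J$-invariant or on the singular fibers of $\pi$:
\begin{proposition}\label{prop:nonzero}
There is a dense open subset of $B_1$, in the analytic topology, on which $\eta_1,\dots,\eta_\nu$ are all non-zero.
\end{proposition}
\begin{proof}
The zero locus of $\eta_j$ is a closed analytic subset of the connected manifold $B_1$. By symmetry, it suffices to show that $\eta_1$ does not vanish identically. Suppose that it does. By Lemma~\ref{lem:derivative}, the bundle $H^{2,0}$ is then preserved by $\nabla_1$. Fix general values of $b_2,\dots,b_\nu$, and translate $t$ so that $b_2=0$. We let $z=b_1$ vary in a punctured disc around $0$ that is small enough for $b$ to remain in $B_1$.
\par Let $G(z)$ be the Gram matrix of $\omega,\omega_t,\dots,\omega_{t^{p-1}}$ for the positive definite form $\int\alpha\wedge\bar\beta$. Locally in $z$, this frame differs from a flat frame by an invertible holomorphic matrix, and the Gram matrix of a flat frame is constant. Hence $\log\det G$ is harmonic on the punctured disc.
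\par On the other hand, integration along the fibers gives
\[
 G_{il}(z)=\int_{\mathbb{C}}\frac{t^i\,\bar t^{\,l}}{|t|\,|t-z|}\;d\mu(t),\qquad 0\le i,l<p,
\]
where the measure $\mu$ is independent of $z$ and has a positive continuous density near $t=0$. As $z\to0$, the entry $G_{00}$ tends to infinity and is $O(\log|z|^{-1})$. All other entries remain bounded, because their integrands are $O(|t-z|^{-1})$ near $t=0$. Restricting the integral to a fixed disc away from $0$ shows that the block $G'=(G_{il})_{i,l\ge1}$ is bounded from below by a fixed positive definite matrix. It follows that
\[
 \det G=\det G'\cdot\big(G_{00}+O(1)\big),
\]
with $\det G'$ bounded above and away from zero. Thus, $\log\det G$ tends to infinity and is $o(\log|z|^{-1})$. This is impossible, since the mean of a harmonic function over the circle $|z|=\varepsilon$ has the form $c_1\log\varepsilon+c_2$.
\end{proof}

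\subsection{Existence of bisections}
We say that an irreducible bisection is {\it non-torsion} if the difference of its two points on the geometric generic fiber has infinite order. If $d_b$ is admissible, the corresponding point $P$ maps $T_b$ birationally onto a non-torsion bisection. We can now prove our geometric result:
\begin{theorem}\label{thm:bisections}
For every $g\ge\max(1,\chi+r-2)$, the set of $b\in B_0$ such that $d_b$ is admissible is dense in the analytic topology. In particular, $\mathcal{Z}$ contains infinitely many non-torsion bisections of geometric genus $g$.
\end{theorem}
\begin{proof}
Let $b^0$ be a point of the open set in Proposition~\ref{prop:nonzero}, and let $\Delta\subset B_1$ be an arbitrarily small polydisc around it. We identify the groups $H^2(\mathcal{Z}_b,\mathbb{Z})$ for $b\in\Delta$. For a real class $\gamma$ we define the holomorphic map
\[
 \Pi_\gamma\colon\Delta\to\mathbb{C}^p,\qquad b\mapsto\big(\gamma\cdot\omega_{t^i}\big)_{0\le i<p}.
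\]
It vanishes at $b$ if and only if $\gamma$ has type $(1,1)$ on $\mathcal{Z}_b$.
\par The intersection form on $H^{1,1}(\mathcal{Z}_{b^0})$ is non-degenerate. Hence there is a real class $\lambda$ of type $(1,1)$ at $b^0$ with $\lambda\cdot\eta_j\ne0$ for all $j$. Since $H\cdot\eta_j=0$, we may subtract a multiple of $H$ and assume $\lambda\cdot F=0$. By Lemma~\ref{lem:derivative}, the Jacobian matrix of $\Pi_\lambda$ at $b^0$ is
\[
 \Big((b_j^0)^i\;\lambda\cdot\eta_j\Big)_{0\le i<p,\ 1\le j\le\nu}.
\]
This is a Vandermonde matrix whose columns have been multiplied by non-zero numbers. It has rank $p$ because $\nu\ge p$. So $\Pi_\lambda$ vanishes at $b^0$ and is a submersion there. By the implicit function theorem, for every real class $\gamma$ close enough to $\lambda$ there is a point of $\Delta$ at which $\Pi_\gamma$ vanishes and is a submersion.
\par The integral classes orthogonal to $F$ form a full lattice in the real hyperplane $F^\perp$. For each positive integer $N$ we can thus choose an integral class $\lambda_N\in F^\perp$ in such a way that $\lambda_N-N\lambda$ remains bounded. With $e$ as in Lemma~\ref{lem:twist}, set $\gamma_N=e+\lambda_N$. Then $\gamma_N/N$ converges to $\lambda$. For large $N$ there is therefore a point $b\in\Delta$ at which $\Pi_{\gamma_N}$ vanishes and is a submersion.
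\par By the Lefschetz $(1,1)$-theorem, $\gamma_N$ is the class of a divisor on $\mathcal{Z}_b$. This divisor has degree one on the generic fiber, so $\mathcal{C}_{d_b}(K)$ is not empty by Riemann--Roch. Moreover, $\gamma_N$ does not lie in $V+\mathbb{C}H$, since $\Pi_{\gamma_N}$ does not vanish identically. The Picard number of $\mathcal{Z}_b$ thus exceeds $\dim V+1$, and $\mathcal{E}_{d_b}(K)$ has positive rank by the Shioda--Tate formula. Lemma~\ref{lem:adm} now shows that $d_b$ is admissible.
\end{proof}

\section{Application to rational points}
We now assume that $\pi\colon\mathcal{Z}\to\mathbb{P}^1$ is defined over a number field $k\subset\mathbb{C}$. After a finite extension, the coordinate $t$, the quartic $q$, and the points $a_i$ are defined over $k$ as well. We first descend one of the bisections:
\begin{lemma}\label{lem:descent}
For every $g\ge\max(1,\chi+r-2)$ there exist $b\in B_0(\bar k)$ and $P\in\mathcal{C}_{d_b}(\bar k(t))$ such that $\kappa(P)$ has infinite order.
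\end{lemma}
\begin{proof}
Theorem~\ref{thm:bisections} provides such a pair over $\mathbb{C}$. Adding a multiple of $\kappa(P)$ to $P$, we may assume that $P=(x(t),y(t))$ is an affine point. By Lemma~\ref{lem:twist}, $\kappa(P)$ has infinite order if and only if $2\kappa(P)\ne0$. Regard $b$ and the coefficients of the numerators and denominators of $x(t)$ and $y(t)$ as unknowns, keeping the degrees fixed. The conditions $b\in B_0$, $y^2=d_b\,q(x)$, and $2\kappa(P)\ne0$ define a constructible set over $\bar k$. It has a complex point and hence a $\bar k$-point.
\end{proof}
Fix such a pair, and set $T=T_b$ and $Q=\kappa(P)$. For every integer $n$, the point $P+nQ$ defines a morphism $P_n\colon T\to\mathcal{Z}$ over $\mathbb{P}^1$. These morphisms sweep out every power of $\mathcal{Z}$:
\begin{proposition}\label{prop:dense}
For every $m\ge1$, the union over $n\in\mathbb{Z}$ of the images of $P_n\times\dots\times P_n\colon T^m\to\mathcal{Z}^m$ is Zariski dense.
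\end{proposition}
\begin{proof}
Let $(\tau_1,\dots,\tau_m)$ be a geometric generic point of $T^m$ over $\bar k$, and let $\mathcal{E}_i$ be the fiber of the Jacobian fibration below $\tau_i$. It suffices to show that the multiples of $\big(Q(\tau_1),\dots,Q(\tau_m)\big)$ are Zariski dense in $\mathcal{E}_1\times\dots\times\mathcal{E}_m$. If they are not, then a non-zero multiple lies in a proper abelian subvariety. After renumbering, Poincar\'e reducibility gives homomorphisms $\varphi_i\colon\mathcal{E}_i\to\mathcal{E}_1$ with $\varphi_1\ne0$ and
\begin{equation}\label{relation}
 \varphi_1\big(Q(\tau_1)\big)+\dots+\varphi_m\big(Q(\tau_m)\big)=0.
\end{equation}
\par If the $J$-invariant of $\mathcal{E}$ is not constant, the $\mathcal{E}_i$ have algebraically independent $J$-invariants and are pairwise non-isogenous. Then $\varphi_i=0$ for $i>1$, and $Q$ has finite order, a contradiction.
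\par If the $J$-invariant is constant, then $\mathcal{E}$ becomes a constant curve $E_0$ over a finite Galois cover $T'\to\mathbb{P}^1$ that factors through $T$. The point $Q$ becomes a morphism $f\colon T'\to E_0$. The inertia group over $b_1$ acts on $E_0$ trivially, since $\mathcal{E}$ has good reduction there, and it contains an element that induces $\sigma$ on $T$. A constant $f$ would therefore satisfy $f=-f$, which is excluded. The $\varphi_i$ are now endomorphisms of $E_0$ defined over $\bar k$, and Equation~(\ref{relation}) is an identity on $(T')^m$. Varying only the first coordinate shows that $\varphi_1\circ f$ is constant, which is again a contradiction.
\end{proof}
We arrive at the arithmetic result:
\begin{theorem}\label{thm:main}
Let $\pi\colon\mathcal{Z}\to\mathbb{P}^1$ be a relatively minimal genus-one fibration over a number field, with a bisection, with $\chi\ge1$, and with $r$ double fibers. Then rational points are potentially dense on $\operatorname{Sym}^m\mathcal{Z}$ for every $m\ge\max(1,\chi+r-2)$.
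\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:descent} with $g=m$. Over $\bar k$, the variety $\operatorname{Sym}^mT$ is birational to the Jacobian of $T$. Rational points on abelian varieties over number fields are potentially dense \cite[\S3]{HT}. We can thus choose a finite extension $k'$ of $k$ over which $T$ and $P$ are defined and such that $(\operatorname{Sym}^mT)(k')$ is Zariski dense. All the morphisms
\[
 \operatorname{Sym}^mP_n\colon\operatorname{Sym}^mT\to\operatorname{Sym}^m\mathcal{Z}
\]
are defined over the same field $k'$. Hence the Zariski closure of $(\operatorname{Sym}^m\mathcal{Z})(k')$ contains their images. The union of these images is dense by Proposition~\ref{prop:dense}.
\end{proof}
Taking $m=1$, we obtain the statement about Campana's conjecture:
\begin{corollary}\label{cor:campana}
Let $\mathcal{Z}\to\mathbb{P}^1$ be a properly elliptic surface with a bisection, defined over a number field. Suppose that either $p_g=1$ and there is exactly one multiple fiber, or $p_g=2$ and there is none. Then rational points on $\mathcal{Z}$ are potentially dense.
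\end{corollary}
\begin{proof}
We may pass to the relatively minimal model. The canonical bundle formula gives $\chi=p_g+1$, so $\chi+r=3$ in both cases.
\end{proof}
\begin{remark}
A bisection $D$ of arithmetic genus $g$ satisfies $K_{\mathcal{Z}}\cdot D=2\chi+r-4$, whence $\chi(\mathcal{O}_{\mathcal{Z}}(D))=g+3-\chi-r$. The bound in (\ref{bound}) is thus the point at which Riemann--Roch begins to produce effective divisors. However, a class of the required genus need not exist, and its members may consist of torsion multisections and fibers. Theorem~\ref{thm:bisections} covers these situations as well.
\end{remark}

\section{Examples with geometric genus one and two}
\subsection{A double fiber and dense points over $\mathbb{Q}$}
Set $\alpha=1+t^5$ and $\beta=1-2t^3$. For $\epsilon\in\{0,1\}$, let $\mathcal{Z}^{(\epsilon)}$ be the relatively minimal model of
\begin{equation}\label{example}
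 y^2=t\,\big(\alpha\,x^4+\epsilon\,t^2x+t^2\beta\big).
\end{equation}
The Jacobian of $y^2=c_4x^4+c_1x+c_0$ is $Y^2=X^3-4c_4c_0X+c_4c_1^2$. After rescaling, the Jacobian fibration of $\mathcal{Z}^{(\epsilon)}$ is therefore
\begin{equation}\label{example_jac}
 Y^2=X^3-4\alpha\beta\,X+\epsilon\,t\,\alpha .
\end{equation}
For $\epsilon=1$ no field extension is needed:
\begin{proposition}
Both surfaces $\mathcal{Z}^{(\epsilon)}$ have $(\chi,r)=(2,1)$. The set $\mathcal{Z}^{(1)}(\mathbb{Q})$ is Zariski dense.
\end{proposition}
\begin{proof}
The polynomial $\alpha\beta$ is separable of degree eight. Hence Equation~(\ref{example_jac}) is minimal and defines a K3 surface, and $\chi=2$. A fiber is multiple if and only if the generic fiber has no point over the corresponding completion of $\mathbb{C}(t)$. At $t=0$, the right hand side of Equation~(\ref{example}) has valuation $1+4v(x)$ if $v(x)\le0$, and valuation $3$ otherwise. Its leading coefficient has odd valuation as well, so this fiber is multiple. At any other finite value of $t$ the quartic has non-zero reduction, and Hensel's lemma gives a point. At infinity there is a point with $x=0$, because $t^3\beta$ has even degree. Thus, $r=1$.
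\par Now let $\epsilon=1$, and let $T$ be the curve $w^2=t\beta$. It maps to $\mathcal{Z}^{(1)}$ by $P=(0,tw)$, and $\kappa(P)\ne0$ since $\imath P\ne P$. The cubic in Equation~(\ref{example_jac}) is Eisenstein at the roots of $\alpha$, so no quadratic twist has a section of order two. The fibers over the roots of $\beta$ are smooth, and Lemma~\ref{lem:twist} shows that $\kappa(P)$ has infinite order. In the coordinates $U=1/t$ and $W=w/t^2$ the curve $T$ becomes $W^2=U^3-2$, on which $(3,5)$ has infinite order. The claim follows from Proposition~\ref{prop:dense} with $m=1$.
\end{proof}
For $\epsilon=0$ the same curve is of no use. The involution $(x,y)\mapsto(-x,-y)$ is then a translation by two-torsion, and it sends $P$ to $\imath P$. Corollary~\ref{cor:campana} nevertheless shows that rational points on $\mathcal{Z}^{(0)}$ are potentially dense.

\subsection{Double covers of a quadric}
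Let $\mathcal{Z}$ be a double cover of $\mathbb{P}^1\times\mathbb{P}^1$ branched along a smooth curve of bidegree $(6,4)$, defined over a number field. One ruling induces a genus-one fibration with $(\chi,r)=(3,0)$, and the other one gives a pencil of bisections of genus two. By Corollary~\ref{cor:campana}, rational points are potentially dense on every such surface.

\end{document}
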